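\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Sharp decay threshold for Gardner equations]{Dynamics of large solutions in Gardner equations: the sharp threshold for decay inside the sublinear region}
\author{Claude}
\date{Autonomous unpublished manuscript}
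\subjclass[2020]{Primary 35Q53, 37K15; Secondary 35B40}
\keywords{Gardner equation, KdV equation, decay, algebraic soliton, trace formula}

\begin{document}
\begin{abstract}
We determine which finite energy solutions of the Gardner equation converge to zero in $H^1$ on all regions $|x|\le o(t)$. No $L^1$ bound or spatial decay is assumed, and the limit is taken along all times. In the focusing case, decay holds below the mass of the algebraic soliton. At that mass it fails exactly for two explicit families of rational data. For data of any size we prove a quantization formula for the mass that stays in the region, and a necessary and sufficient spectral condition for decay, which holds on an open dense subset of $H^1$. The proof uses local trace formulas for transfer matrices along paths in space-time.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Description of the problem}
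We study real-valued solutions of
\be\label{gKdV}
\partial_tu+\partial_x(\partial_x^2u+f(u))=0,\qquad f(s)=s^2+\mu s^3,\qquad (t,x)\in\R\times\R .
\ee
This family consists of three integrable models:
\begin{enumerate}
\item the Korteweg-de Vries (KdV) equation, $\mu=0$;
\item the defocusing Gardner equation, $\mu<0$;
\item the focusing Gardner equation, $\mu>0$, which is our main concern.
\end{enumerate}
Each is globally well-posed in $H^1(\R)$. Mass and energy are conserved and bound the $H^1$ norm \cite{KPV}, and the flow preserves the Schwartz class \cite{Ka}.

\medskip

We ask whether the solution leaves every region that grows more slowly than $|t|$:
\be\label{AS}
\lim_{\ve\to0}\ \limsup_{t\to\pm\infty}\|u(t)\|_{H^1(|x|\le\ve|t|)}=0 .
\ee
Equivalently, $\|u(t)\|_{H^1(|x|\le\lambda(t))}\to0$ for every $\lambda(t)=o(|t|)$. One cannot fix $\ve$, even for small data, because there are solitons of every small positive speed. For $\mu>0$, \eqref{AS} can fail. Some breathers have zero speed \cite{PG}, and the \emph{algebraic soliton}
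\[
R_\mu(x)=-\frac{12}{9\mu+2x^2},\qquad \|R_\mu\|_{L^2}^2=\frac{4\sqrt2\,\pi}{3\mu^{3/2}},
\]
is a stationary solution.

\medskip

The closest earlier results come from virial identities, and allow any $f(s)=s^2+o(s^2)$. Mu\~noz \cite{Mu} (see also Mu\~noz and Ponce \cite{MP}) proved $H^1$ decay on $|x|\lesssim|t|^{1/2}/\log|t|$ for solutions that are small in $H^1$ and bounded in $L^1$ for all times. Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP} removed the $L^1$ bound and reached $|x|\le t^b$, $b<2/3$, with no smallness for KdV. Their decay holds in $L^2$ along a sequence of times. They ask about the full limit and the largest region; see also the survey \cite{Mu2}.

Inverse scattering gives detailed asymptotics for localized data, see \cite{ES,DVZ} for KdV, \cite{CL} for generic data of the modified KdV equation, and \cite{GSP} for box-shaped Gardner data. An inverse scattering transform for KdV with $L^2$ data is the subject of the recent preprint \cite{L2}. Pelinovsky and Grimshaw \cite{PG} and Klaus, Pelinovsky and Rothos \cite{KPR} studied how perturbations turn $R_\mu$ into a soliton or a breather. The mass of $R_\mu$ appears as a threshold in that bifurcation.

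\subsection{Main results}
Our first result removes the $L^1$ hypothesis from the decay theorems of \cite{Mu} for \eqref{gKdV}. It also gives the optimal region and the optimal smallness condition.

\begin{thm}[Sharp threshold]\label{TH1}
Let $u$ solve \eqref{gKdV} with $u(0)=u_0\in H^1(\R)$. If $\mu\le0$, then \eqref{AS} holds. If $\mu>0$ and
\[
\|u_0\|_{L^2}\le\|R_\mu\|_{L^2},
\]
then \eqref{AS} holds unless, for some $x_0,C\in\R$ and $X=\sqrt{2/(9\mu)}\,(x-x_0)$,
\be\label{rational}
u_0=-\sqrt{8/\mu}\;\partial_x\arctan T,\qquad T=X\quad\text{or}\quad T=\frac{X^3/3-X+C}{1+X^2}.
\ee
The data \eqref{rational} have exactly the mass of $R_\mu$, and \eqref{AS} fails for them.
\end{thm}

\begin{rem}
The choice $T=X$ gives the translates of $R_\mu$. Rational solutions of this kind are classical \cite{ASa}. No smallness of $\partial_xu_0$ is required. The case $\mu\le0$ is much simpler, and is included because the same proof covers it.
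\end{rem}

To treat larger data we normalize the equation. Write the solution of \eqref{gKdV} as $6\gamma^2u(\gamma^3t,\gamma x)$, with $\gamma=(18|\mu|)^{-1/2}$, or $\gamma=1$ if $\mu=0$. Then
\be\label{G}
\partial_tu+\partial_x(\partial_x^2u+6u^2+2\delta u^3)=0,\qquad\delta=\operatorname{sign}\mu ,
\ee
and $R_\mu$ becomes $-4/(1+4x^2)$, of mass $4\pi$. For a real potential $v$, the associated spectral problem \cite{AKNS} is
\be\label{Lax}
\phi_1'=\ka\phi_1+v\phi_2,\qquad\phi_2'=-(2+\delta v)\phi_1-\ka\phi_2,\qquad\ka:=-ik .
\ee
Its eigenvalues in $\C_+=\{\im k>0\}$ are the zeros of an analytic function $D[v]$, defined in \eqref{D}. Zeros are always counted with multiplicity. Set
\[
c(k):=4(\im k)^2-12(\re k)^2,\quad\vt(k):=\arg\frac{k-1}{k+1}\in(0,\pi),\quad m(k):=4\im k+2\vt(k),
\]
the last two for $k\in\C_+$. For $\delta=1$, we call $k\in\C_+\cup\{0\}$ a \emph{standing eigenvalue} of $v$ if $c(k)=0$ and \eqref{Lax} has a nonzero solution $\phi\in L^2$ with
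\be\label{sign}
\|\phi_2\|_{L^2}\le\|\phi_1\|_{L^2}.
\ee
Condition \eqref{sign} is automatic if $c(k)=0$ and $k\ne0$, see Section \ref{6}.

\begin{thm}[Data of arbitrary size]\label{TH2}
Let $u$ solve \eqref{G} with $\delta=1$ and $u(0)=u_0\in H^1(\R)$. There is an integer $\ell_0\ge0$ such that
\be\label{Q}
\lim_{\ve\to0}\limsup_{t\to\pm\infty}\Big|\int_{|x|\le\ve|t|}u^2(t,x)\,dx-m^*\Big|=0,\qquad m^*:=4\pi\ell_0+\sum_{\substack{D[u_0](z)=0\\ c(z)=0}}m(z).
\ee
Moreover:
\begin{enumerate}
\item $\ell_0\ge1$ if and only if $0$ is a standing eigenvalue of $u_0$;
\item \eqref{AS} holds if and only if $u_0$ has no standing eigenvalue;
\item the data for which \eqref{AS} holds form an open dense subset of $H^1(\R)$.
\end{enumerate}
\end{thm}

\begin{rem}[A gap]\label{gap}
Nonzero standing eigenvalues come in pairs $z,-\bar z$, with $z=re^{i\pi/3}$. Here $m(z)\to2\pi$ as $r\to0$, and $\frac d{dr}m(z)=4r^2\im(1-z^2)^{-1}>0$. So each pair contributes more than $4\pi$, and either $m^*=0$ or $m^*\ge4\pi$.
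\end{rem}

\begin{rem}
Asymptotics in $L^\infty$ or on compact sets would not give \eqref{AS} or \eqref{Q}, since a wave of vanishing amplitude can keep its mass in an interval of length $o(t)$. We must exclude such mass at the spectral point $k=0$. This is a real issue for rough data: for the focusing cubic Schr\"odinger equation, the $L^2$ solutions of \cite{BLM} are generated by an essential singularity at $k=0$.
\end{rem}

\begin{rem}[What is not proved]
The argument needs integrability. We do not prove \eqref{AS} for the nonintegrable perturbations allowed in \cite{Mu}, and we do not address the time-integrated smoothing estimate stated there.
\end{rem}

The proof writes the mass of any truncation of $u(t)$ as a sum of nonnegative spectral terms. Locally in $k$, these terms make sense and remain nonnegative for the transfer matrix between any two points of the $(t,x)$ plane. Where $c(k)<c$, they are asymptotically additive along the path from $(0,L)$ to $(t,ct)$ and on to $x=+\infty$. Their sum is then controlled by the mass of $u_0$ on $(L,\infty)$, which is small.

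Several ideas are borrowed. Trace formulas go back to Zakharov and Faddeev \cite{ZF}, and the use of their positivity for $L^2$ potentials to Deift and Killip \cite{DK} and Killip and Simon \cite{KS}. Equicontinuity from a conserved determinant is due to Killip, Vi\c san and Zhang \cite{KVZ,KV}. Pr\"ufer angles were used to count imaginary eigenvalues by Klaus and Shaw \cite{KSh}, and \eqref{sign} is a Krein signature condition. The disappearance of continuous spectral mass in the limit is in the spirit of Remling's theorem \cite{Re}.

\section{Determinants in space and in space-time}\label{2}

From now on we work with \eqref{G}. Write $k=\xi+i\eta$, $\om=\om(k):=k^{-2}-\delta$ and $M(v):=\int v^2$. Let $\Sigma:=\{k>0:\om>0\}$. This is $(0,1)$ if $\delta=1$, and $(0,\infty)$ otherwise.

The substitution $\phi=S\psi$, $S=\left(\begin{smallmatrix}1&0\\-1/\ka&1\end{smallmatrix}\right)$, turns \eqref{Lax} into
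\[
\psi'=U\psi,\qquad U=\begin{pmatrix}-i\theta'&v\\ \om v&i\theta'\end{pmatrix},\qquad\theta'=k+\frac vk .
\]
The Jost solutions $\psi_-=e^{-i\theta}(a_-,\om b_-)$ and $\psi_+=e^{i\theta}(b_+,a_+)$ are defined by
\be\label{Volterra}
a_\pm(x)=1+\om\int_{\pm\infty}^xvb_\pm,\qquad b_\pm(x)=\int_{\pm\infty}^xe^{\pm2i(\theta(y)-\theta(x))}v(y)a_\pm(y)\,dy .
\ee
Their Wronskian is
\be\label{D}
D[v]:=a_-a_+-\om b_-b_+=a_-(+\infty).
\ee
Note that $a_-(x)=D[v\one_{(-\infty,x)}]$, $a_+(x)=D[v\one_{(x,\infty)}]$ and $D(-\bar k)=\overline{D(k)}$.

\begin{lem}\label{Jost}
For $v\in L^2$, \eqref{Volterra} has a solution analytic in $k\in\C_+$. The function $D[v]$ depends continuously on $v\in L^2$, locally uniformly in $k$, and its zeros are the eigenvalues of \eqref{Lax}. For $M(v)$, $|k|$ and $|k|^{-1}$ bounded,
\be\label{bounds}
|a_\pm|+|b_\pm|\le e^{C/\eta},\qquad|b_\pm(x)|\le e^{C/\eta}\int e^{-\eta|x-y|}|v(y)|\,dy .
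\ee
For $k=i\ka$ and $\ka\to+\infty$, uniformly for $M(v)$ bounded, $a_\pm\to1$, $b_\pm\to0$ and
\be\label{large}
\frac{2\ka}\om\log D[v]=\int\frac{4\ka^2}{4\ka^2+p^2}|\hat v(p)|^2dp+O(\ka^{-1}).
\ee
\end{lem}

\begin{proof}
Let $M=M(v)$. Since $|\int_y^xv|\le(M|x-y|)^{1/2}$, the kernel in \eqref{Volterra} has modulus at most
\be\label{kernel}
\exp\big(-\eta|x-y|+\eta M|k|^{-4}\big).
\ee
Eliminating $b_\pm$ gives a Volterra series for $a_\pm$ whose $n$-th term is at most $\Lambda^n/n!$, where $\Lambda=|\om|M\eta^{-1}e^{\eta M|k|^{-4}}$. This gives existence, analyticity and \eqref{bounds}. The same bounds hold for complex $v$, so $D$ is analytic, hence continuous, in $v$.

The solution $\psi_\pm$ decays exponentially at $\pm\infty$, and any $L^2$ solution has zero Wronskian with both. This identifies the zeros. For large $\ka$ we have $\Lambda=O(|\om|/\ka)$, and the kernel is $e^{-2\ka s}+O(\ka^{-1}s^{1/2}e^{-\ka s})$ with $s=|x-y|$. The first term of the series gives \eqref{large}.
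\end{proof}

We call a solution of \eqref{G} \emph{regular} if $u(0)\in C_c^\infty$. For such $u$, put $G=u_{xx}+6u^2+2\delta u^3$. Define $W$ by $W_x=u$, $W_t=-G$, $W(0,0)=0$, and take
\[
\theta=kx+4k^3t+W/k .
\]
Average $W_t=-G$ against a smooth bump of width $|t|$, and use $\|W_x\|_{L^2}\le C$. This gives
\be\label{W}
|W(t,x)|\le C(1+|t|+|x|)^{1/2}\quad\text{for }|t|\ge1\text{ or }t=0,
\ee
with $C$ depending only on $\|u(0)\|_{H^1}$. Let
\[
V=\begin{pmatrix}-iA&B_+\\ \om B_-&iA\end{pmatrix},\qquad A=\theta_t+2k\om u^2,\qquad B_\pm=4k^2u+2u^2-G\pm2iku_x .
\]
Direct computation shows that $U_t-V_x+[U,V]=0$, and that $SUS^{-1}$ and $SVS^{-1}$ are polynomials in $k$.

For $P\in\R^2$ and $k\ne0$, let $\psi^P$ and $\tilde\psi^P$ solve $\psi_x=U\psi$, $\psi_t=V\psi$, with values $e^{-i\theta}(1,0)$ and $e^{i\theta}(0,1)$ at $P$. Define
\[
D(P,P'):=\det(\psi^P,\tilde\psi^{P'}).
\]
Given a third point $O$, we call $F=D(P,P')$, $F^1=D(P,O)$, $F^2=D(O,P')$ the \emph{splitting} $(P,O,P')$. At $O$ we have, for some $B^1,B^2$,
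\be\label{split}
\psi^P=e^{-i\theta}(F^1,B^1),\qquad\tilde\psi^{P'}=e^{i\theta}(B^2,F^2),\qquad F=F^1F^2-B^1B^2 .
\ee

\begin{lem}\label{paths}
Let $N=W(P')-W(P)$.
\begin{enumerate}
\item The function $ke^{-iN/k}F(k)$ is entire.
\item For real $k$, $|F|\ge1$ if $\om>0$, $|F|\le1$ if $\om<0$, and $F=1$ if $\om=0$.
\item On $\Sigma$ one has $\re(F^1F^2/F)>0$, $|F^1|\le2|F||F^2|$ and $|F^2|\le2|F||F^1|$.
\end{enumerate}
\end{lem}

\begin{proof}
The transfer matrix $\mathcal T$ for $\phi$ is entire, and $F=e^{i(\theta(P')-\theta(P))}(\mathcal T_{11}-\mathcal T_{12}/\ka)$. This is (1). For real $k$, the form $\om|\psi_1|^2-|\psi_2|^2$ is constant in $(t,x)$. For $\om=0$, the system is triangular with diagonal $\mp i\,d\theta$. This gives (2). It also gives $|B^1B^2/F^1F^2|^2=(1-|F^1|^{-2})(1-|F^2|^{-2})$ on $\Sigma$, whence (3).
\end{proof}

The Jost solutions of $u(t)$ also solve the time equation. Indeed, $(\partial_t-V)\psi_\pm$ solves the space equation and is $o(|\psi_\pm|)$ at $\pm\infty$, so it vanishes. Hence $\psi_-=\psi^{P_-}$ and $\psi_+=\tilde\psi^{P_+}$, where $P_-$ and $P_+$ are points of $\{t=0\}$ to the left and right of the support of $u(0)$. In particular $D[u(t)]$ is conserved. By approximation, this holds for all $H^1$ solutions.

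A \emph{piece} is a function $v=u(t)\one_{(x,x')}$, with $u$ regular and $-\infty\le x<x'\le\infty$. For a piece, $D[v]=D(P,P')$ and $N=\int v$. Here $P=(t,x)$ and $P'=(t,x')$, and infinite endpoints are replaced by $P_\pm$.

The next lemma reduces \eqref{AS} to a statement about the mass.

\begin{lem}\label{H1}
If an $H^1$ solution satisfies \eqref{AS} with $L^2$ in place of $H^1$, then it satisfies \eqref{AS}.
\end{lem}

\begin{proof}
Let $k=i\ka$ with $\ka$ large, $\varrho=2\ka b_-/a_-$ and $\Pi=2\ka(2\ka+\partial_x)^{-1}$. By \eqref{Volterra} and \eqref{kernel}, $\varrho$ is bounded in $L^2\cap L^\infty$, and
\[
\varrho=\Pi\big[u+\ka^{-2}(u\varrho-\tfrac14\om u\varrho^2)\big],\qquad\frac{2\ka}\om\log D=\int u\varrho .
\]
So $\varrho-u\to0$ in $L^\infty$ and $\Pi^*u-u\to0$ in $L^2$ as $\ka\to\infty$, uniformly in $t$. Therefore
\[
4\ka^2\Big(M(u)-\frac{2\ka}\om\log D\Big)=\int(u_x^2-4u^3-\delta u^4)-\int\frac{p^4|\hat u|^2}{4\ka^2+p^2}\,dp+o(1).
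\]
The left side and the first integral are conserved. The last integral tends to $0$ at $t=0$, hence uniformly in $t$. It follows that $\sup_t\|u_x-\chi_h*u_x\|_{L^2}\to0$ as $h\to0$, for a mollifier $\chi_h$ supported in $[-h,h]$. To conclude, use $\|\chi_h*u_x\|_{L^2(|x|\le\lambda)}\le C_h\|u\|_{L^2(|x|\le\lambda+h)}$.
\end{proof}

\section{A trace formula for the local $L^2$ norm}\label{3}

For $\delta=1$, the mass contains a topological term, which we describe first. Let $D=D(P,P')$ and $a=e^{-iN/k}D$. By Lemma \ref{paths}, $a\sim C\ka^{-\nu}$ at $k=0$, with $\nu\in\{0,1\}$ and $C\in\R\setminus\{0\}$. Let $\arg D$ be the continuous argument on $(0,1]$ that vanishes at $1$, and put $\arg a=\arg D-N/k$.

For $k=i\ka$, $\ka>0$, the vectors $\psi^P$ and $\tilde\psi^{P'}$ are real. Let $\vp,\tilde\vp$ be their continuous polar angles, with $\vp(P)=0$ and $\tilde\vp(P')=\pi/2$. If $D(i\ka)\ne0$, there is an integer $j(\ka)$ such that
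\[
|\vp-\tilde\vp+\pi/2-\pi j(\ka)|<\pi/2\quad\text{on }\R^2 ,
\]
and $D(i\ka)$ has the sign $(-1)^{j(\ka)}$. At a zero $iy$ of order $p$, the jump of $j$ is $0$ or $\pm1$ and has the parity of $p$. Thus
\[
q(y):=\tfrac12\big(p+j(y-)-j(y+)\big)
\]
is a nonnegative integer. For $0<r<1$ we define
\[
\N_r(D):=\#\{z\in\C_+:\ D(z)=0,\ |z|<r,\ \re z>0\}+\sum_{y<r}q(y)\ \ge0 .
\]
Sums of $q(y)$ run over distinct zeros.

\begin{lem}\label{index}
Let $\delta=1$.
\begin{enumerate}
\item $\arg a(0+)=\pi j(0+)+\nu\pi/2$.
\item If $D\ne0$ on the quarter circle from $r$ to $ir$, and $\arg D$ is continued along it, then $2\pi\N_r(D)=\arg D(ir)-\pi j(r)$.
\item If a splitting has $F^1F^2/F>0$ at $ir$, then $j_F(r)=j_{F^1}(r)+j_{F^2}(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vector $Y=\ka e^{i(kx+4k^3t+W(P)/k)}S\psi^P$ is entire in $k$ and equals $(\ka,-1)$ at $P$. It is real and nonzero for $\ka\ge0$. In the notation \eqref{split},
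\[
Y_1+iY_2=-i(1+k)e^{-i(W-W(P))/k}\Big(F^1+\frac{ik}{1+k}B^1\Big).
\]
For $0<k\le1$ we have $|B^1|\le\sqrt\om|F^1|$ and $k\sqrt\om<1+k$. So $Y_1+iY_2$ does not vanish on the simply connected set $\R^2\times([0,1]\cup i[0,\infty))$.

Let $\Phi$ be its continuous argument with $\Phi(P,0)=-\pi/2$. Then $\Phi(P',1)=-\pi/2-N$, and hence
\[
|\Phi(P',k)+\pi/2-\arg a(k)|<\pi/2\qquad(0<k\le1).
\]
The shear $S$ can be deformed to the identity without changing first components. Therefore $|\Phi(P',i\ka)-\pi j(\ka)|<\pi/2$. Letting $k\to0$ in both inequalities gives $|\arg a(0+)-\pi/2-\pi j(0+)|\le\pi$. The two sides of (1) agree modulo $2\pi$, because $a\sim C\ka^{-\nu}$. So they are equal.

(2) Apply the argument principle to $a$ in the quarter disc, indented at $0$ and at the imaginary zeros. By (1), $\arg D(ir)-\pi j(0+)$ is $2\pi$ times the number of interior zeros plus $\pi$ times the number of zeros on $i(0,r)$. This is (2).

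(3) At $O$,
\[
\vp-\tilde\vp+\pi/2=\pi(j_{F^1}+j_{F^2})+\arctan(B^1/F^1)+\arctan(B^2/F^2).
\]
The last two terms add up to less than $\pi/2$ in modulus, since $B^1B^2/F^1F^2<1$.
\end{proof}

Now let $\delta$ be arbitrary, let $v$ be a piece and $D=D[v]$. Denote by $Z$ the zeros of $D$ in $\C_+\setminus i\R$. Define a measure $\sigma$ on $\R$ by
\[
\int\chi\,d\sigma=\frac2\pi\int_\R\chi(s^2)\frac{\log|D(s)|}{\om(s)}\,ds+\sum_{D(iy)=0}\int_0^y\chi(-s^2)\frac{4s^2\,ds}{1+\delta s^2}.
\]
Put $\ell=\sum_yq(y)$ if $\delta=1$, and $\ell=0$ otherwise.

\begin{lem}\label{trace}
The measure $\sigma$ is nonnegative, and $Z=\emptyset$ if $\delta\le0$. With $\beta=4\pi\ell+2\sum_Z\vt(z)$, one has for $k\in\C_+$, $k^2\notin\operatorname{supp}\sigma$,
\be\label{rep}
D(k)=\exp\Big(\frac{ik\om(k)}2\int\frac{d\sigma(\tau)}{k^2-\tau}-\frac{i\beta}{2k}\Big)\prod_{z\in Z}\frac{k-z}{k-\bar z}.
\ee
Moreover,
\be\label{mass}
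M(v)=\sigma(\R)+\sum_{z\in Z}m(z)+4\pi\ell .
\ee
\end{lem}

\begin{proof}
If $\delta=0$, then $-\phi_2''-2v\phi_2=k^2\phi_2$, so the zeros are imaginary. If $\delta=-1$, the functions $w_\pm=\phi_1\pm\phi_2$ satisfy $(w_+\bar w_-)'=(\ka-1)|w_-|^2+(\bar\ka+1)|w_+|^2$. Integrating shows that an eigenvalue has $1-\ka^2\ge0$. Also $D(i)=1$, because $\om(i)=0$. So the zeros are $iy$ with $y<1$. With Lemma \ref{paths}(2), this gives $\sigma\ge0$ in all cases.

Integration by parts in \eqref{Volterra} shows that $b_-$ and $D-1$ are $O(1/|k|)$ at infinity in $\overline{\C_+}$. On $\R$ we have $|D|^2=1+\om\lim_{x\to\infty}|b_-|^2$. Thus $\sigma$ is finite, and by Lemma \ref{paths}(1) there are finitely many zeros. The Poisson-Jensen formula reads
\[
e^{-iN/k}D=e^{\mathcal O(k)}\prod_{D(z)=0}\frac{k-z}{k-\bar z},\qquad\mathcal O(k)=\frac{ik}\pi\int_\R\frac{\log|D(s)|}{k^2-s^2}\,ds .
\]
Write $\frac{k-iy}{k+iy}=\exp(-2ik\int_0^y\frac{ds}{k^2+s^2})$. Use $\om(k)-\om(s)=(s^2-k^2)/(k^2s^2)$ for real and for imaginary $s$. This gives \eqref{rep} with some real number $\beta$.

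If $\delta=0$, then \eqref{large} forces $\beta=0$. If $\delta=-1$, then $D(i)=1$ does. In all cases, at $k=i\ka$ with $\ka\to\infty$,
\be\label{large2}
\frac{2\ka}\om\log D=\int\frac{\ka^2\,d\sigma}{\ka^2+\tau}+\beta+\sum_Z\frac{4\ka^2\im z}{\ka^2+|z|^2}+O(\ka^{-2}).
\ee
Hence $M(v)=\sigma(\R)+\beta+4\sum_Z\im z$.

It remains to compute $\beta$ for $\delta=1$. Let $\mathcal S(k)$ be the first term in the exponent of \eqref{rep}. Its boundary values are continuous on $(0,1]$ and vanish at $1$. Since $Z=-\bar Z$, there is an integer $\ell'$ such that on $(0,1]$
\[
\arg D(k)=\im\mathcal S(k)-\frac\beta{2k}+\sum_Z\arg\frac{z-k}{z+k}+2\pi\ell',
\]
with the arguments in the sum taken in $(0,\pi)$. At $k=1$ this gives $\beta=4\pi\ell'+2\sum_Z\vt(z)$.

On the other hand, $\im\mathcal S-\beta/2k-N/k=\im\mathcal O-2\sum\arctan(y/k)$. We have $\im\mathcal O(0+)=\nu\pi/2$, because $\log|D(s)|-\nu\log|1+i/s|$ is even and smooth near $0$. So $\arg a(0+)=\nu\pi/2-\pi n+2\pi\ell'$, where $n$ is the number of imaginary zeros. Lemma \ref{index}(1) gives $2\ell'=n+j(0+)$. For large $\ka$, Lemma \ref{Jost} shows that $\vp$ and $\tilde\vp$ stay near $0$ and $\pi/2$ along the piece, so $j(\ka)=0$. Therefore $\ell'=\sum q(y)=\ell$.
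\end{proof}

Since $\vt\ge\pi/2$ in the unit half-disc, \eqref{mass} implies
\be\label{count}
\#\{z\in Z:|z|<1\}\le M(v)/\pi,\qquad\N_r(D[v])\le M(v)/2\pi .
\ee
We draw two further consequences, at $k=\infty$ and at $k=0$.

\begin{cor}\label{tight}
As $\ka\to\infty$, $\sigma(\{|\tau|>\ka^2\})+\sum_{z\in Z,\,|z|>\ka}m(z)\to0$, uniformly over pieces of solutions bounded in $H^1$.
\end{cor}

\begin{proof}
Such pieces are bounded in $H^{1/4}$, so \eqref{large} tends to $M(v)$ uniformly. The imaginary zeros are bounded by Lemma \ref{Jost}, and the error in \eqref{large2} is uniform by \eqref{mass}. Subtract \eqref{large2} from \eqref{mass}, and use $m(z)\le C\im z$ for $|z|\ge2$.
\end{proof}

\begin{cor}\label{atom}
Let $u_0\in L^2$, and let $v_n^1,v_n^2,v_n^3$ be pieces of bounded mass. Suppose that $D[v_n^l]\to A^l$ locally uniformly, that $A^1A^2A^3=D[u_0]$, and that the measures $\sigma_n^l$ converge vaguely to $\sigma^l$. Then $\sigma^l(\{0\})=0$ for each $l$.
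\end{cor}

\begin{proof}
Let $k_r=re^{i\pi/6}$, $r<1$. Let $\mathcal A_r(F)$ be $2r^3$ times the mean of $\log|F|$ on the disc $\Delta_r=\{|k-k_r|<r/10\}$. The mean of $\big|\log|\frac{k-z}{k-\bar z}|\big|$ on $\Delta_r$ is $O(\im z/r)$. Since $k_r^3=ir^3$, \eqref{rep} gives, after letting $n\to\infty$,
\[
\mathcal A_r(A^l)=\int\re\frac{k_r^2}{k_r^2-\tau}\,d\sigma^l(\tau)+O(r^2)\longrightarrow\sigma^l(\{0\})\qquad(r\to0).
\]
It is thus enough to show that $\limsup_{r\to0}\mathcal A_r(D[u_0])\le0$.

By \eqref{rep} and density, $\log|D[v]|\le CM(v)r^{-3}$ on $\Delta_r$ for all $v\in L^2$. Let $M_L=\int_{|x|>L}u_0^2$. By \eqref{Volterra} and \eqref{kernel}, $|a_\pm(\pm L)|+|b_\pm(\pm L)|\le Cr^{-1/2}\exp(CM_Lr^{-3})$. By Gronwall's inequality, crossing $[-L,L]$ costs a factor $\exp(C_Lr^{-2})$. Hence the upper limit is at most $CM_L$, and $L$ is arbitrary.
\end{proof}

\section{Asymptotic additivity along rays}\label{4}

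Fix $u_0\in H^1$, regular solutions $u_n$ with $u_n(0)\to u_0$ in $H^1$, and times $t_n\to+\infty$. We pass to subsequences freely. By Lemma \ref{Jost}, we may then assume that the determinants of any given sequence of pieces of $u_n$ converge locally uniformly in $\C_+$, to a limit that is not identically zero.

A \emph{cut of speed $c$} is a sequence $O_n=(t_n,x_n)$ such that
\[
x_n/t_n\to c,\qquad\int\frac{u_n^2(t_n,x)}{1+(x-x_n)^2}\,dx\to0 .
\]
By averaging, the second condition can be met with $x_n$ in any given interval of length $\sqrt{t_n}$.

Consider splittings $F_n,F_n^1,F_n^2$ for $u_n$, where the $F_n$ are determinants of pieces and $F_n\to F$. Put $g_n=F_n^1F_n^2/F_n$. Let $\Omega$ be relatively open in $\mathbb H:=\overline{\C_+}\setminus\{0\}$. We call the splittings \emph{clean in $\Omega$} if
\[
F_n^1F_n^2\to F\ \text{ locally uniformly in }\Omega\cap\C_+,\qquad\log|g_n|\to0\ \text{ in }L^1_{loc}(\Omega).
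\]
The second limit is for area measure, up to the real axis.

\begin{lem}\label{clean}
Let $O_n$ be a cut of speed $c$, and let $L>0$.
\begin{enumerate}
\item Splitting at $O_n$ a piece of $u_n(t_n)$ whose interval contains $x_n$ is clean in $\mathbb H$.
\item The splitting $((0,L),O_n,P_+)$ is clean in $\{k\in\mathbb H:c(k)<c\}$.
\item The splitting $(P_-,O_n,(0,-L))$ is clean in $\{k\in\mathbb H:c(k)>c\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following fact. Let $H_n$ be analytic near a closed upper half-disc centered on $\R$, with $H_n\to H\not\equiv0$ inside. Suppose that $\log|H_n|\le C/\eta$, and that $\log^+|H_n|$ is bounded in $L^1$ of the diameter. Then $\log|H_n|\to\log|H|$ in $L^1$ of each smaller concentric half-disc.

To see this, fix an interior point $k_0$ with $H(k_0)\ne0$. Its harmonic measure has bounded density on the diameter and density $O(\eta)$ on the arc. So the Poisson integral $h_n$ of $\log^+|H_n|$ is bounded at $k_0$. The functions $h_n$ and $h_n-\log|H_n|$ are nonnegative, superharmonic and bounded at $k_0$. By the Riesz representation, on a smaller half-disc they are superpositions, of bounded total weight, of kernels $O(|k-z|^{-1})$. They are therefore bounded in $L^{3/2}$ there. With almost everywhere convergence, this proves the fact.

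By \eqref{bounds} and \eqref{mass}, the fact applies to determinants of pieces. At a cut, $b_\pm(x_n)\to0$ by \eqref{bounds}. Now (1) follows from \eqref{D}.

Let $D_n=D[u_n(0)]$, and let $a_\pm,b_\pm$ refer to $u_n$. Expanding $\psi^P$ in the basis $\psi_\pm$ gives, for any points $P,O$,
\be\label{key}
D_n\,D(P,O)=a_+(P)a_-(O)-e^{2i(\theta(O)-\theta(P))}\om\,b_-(P)b_+(O).
\ee
Take $P=(0,L)$ and $O=O_n$. Then $F_n=a_+(P)$, $F_n^1=D(P,O_n)$ and $F_n^2=a_+(O_n)$. By \eqref{W},
\be\label{phase}
\im(\theta(O_n)-\theta(P))=\eta\,t_n\,(c-c(k)+o(1)),
\ee
locally uniformly in $\mathbb H$. So, on compact subsets of $\{c(k)<c\}$, the exponential in \eqref{key} is eventually bounded by $1$, and it tends to $0$ off the real axis.

By (1), $a_-(O_n)a_+(O_n)\to D[u_0]$. Hence $F_n^1F_n^2\to F$ off the zeros of $D[u_0]$, and also across them by the maximum principle. The fact above applies to $H_n=D_nF_n^1$, by \eqref{key} in the interior and by Lemma \ref{paths}(2)--(3) on the real axis. Since $g_n=H_nF_n^2/(D_nF_n)$, this proves (2). For (3), apply \eqref{key} to the pair $O_n,(0,-L)$ and argue in the same way.
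\end{proof}

For a rectangle $K=[\xi_1,\xi_2]\times[0,\eta_1]$ with $0<\xi_1<1<\xi_2$, and for $F=D(P,P')$, set
\[
\LL_K(F):=\int_{\xi_1}^{\xi_2}\frac{\log|F(s)|}{\om(s)}\,ds+\sum_{z\in K\cap\C_+,\ F(z)=0}\vt(z).
\]
The sum is omitted if $\delta\le0$. All contributions are nonnegative.

\begin{lem}\label{add}
Consider splittings that are clean in $\Omega$.
\begin{enumerate}
\item If a rectangle $K'\subset\Omega$ contains $K$ in its relative interior, then for $l=1,2$
\[
\limsup_n\LL_K(F_n^l)\le C_{K'}\limsup_n\LL_{K'}(F_n).
\]
\item Let $\delta=1$ and $\mathbb H\cap\{|k|<r_0\}\subset\Omega$, with $r_0<1$. Along a subsequence, for every $r<r_0$ outside a countable set and all large $n$,
\[
\N_r(F_n)=\N_r(F_n^1)+\N_r(F_n^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For smooth $\Psi$ with compact support in $\Omega$, Green's formula and the Cauchy-Riemann equations give
\be\label{Green}
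2\pi\sum_{z\in\C_+}\operatorname{ord}_z(g_n)\Psi(z)-\int_\R\log|g_n|\,\partial_\eta\Psi=\int_{\C_+}\log|g_n|\,\Delta\Psi+\int_\R\Psi\,d\arg g_n .
\ee
The area integral tends to $0$. On $\Sigma$ we use the principal argument, which satisfies $|\arg g_n|<\pi/2$ by Lemma \ref{paths}(3).

\medskip\noindent
\emph{Step 1: the logarithm near $\Sigma$.}
Near a point of $\Sigma\cap\Omega$, take $\Psi=\chi_1(\xi)\chi_2(\eta)$. Here $0\le\chi_1,\chi_2\le1$ are cutoffs with small support, $\Psi=1$ near the point, and $\int|\chi_1'|=2$. Then \eqref{Green} gives
\[
\sum\operatorname{ord}_z(g_n)\Psi(z)\le\tfrac12+o(1).
\]
By \eqref{count}, $F_n$ has boundedly many zeros in the support, and it has none if $\delta\le0$. The same is therefore true of $F_n^1F_n^2$ where $\Psi=1$, for large $n$. Along a subsequence, all these zeros accumulate on $\Sigma\cap\Omega$ only at a discrete set $E$, and $E=\emptyset$ if $\delta\le0$.

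In a small half-disc around any other point, $g_n$ has an analytic logarithm that tends to $0$ inside. Its real part tends to $0$ in $L^1$. Interior estimates give $|\log g_n|\le o(1)\eta^{-2}$ on a smaller half-disc. Integrating by parts three times, we see that the boundary values tend to $0$ as distributions. Since $|\arg g_n|<\pi/2$, this logarithm is the principal one on $\Sigma$ for large $n$.

If $\delta\le0$, this proves (1), because $\log|F_n^l|\ge0$ on $\Sigma$.

It also proves (2). Choose $r\notin E$ such that $F$ has no zero of modulus $r$. The argument of $g_n$, continued from $1$ along $\Sigma$ and then along the quarter circle, tends to $0$ at $ir$. As $g_n(ir)$ is real, this argument is $0$ for large $n$. Now apply Lemma \ref{index}(2)--(3).

\medskip\noindent
\emph{Step 2: proof of (1) for $\delta=1$.}
Take a cutoff $\chi=\chi_1(\xi)\chi_2(\eta)$ supported in $K'$ and equal to $1$ on $K$, with $\operatorname{supp}\chi_1'\cap E=\emptyset$. Use $\Psi=\chi\vt$ in \eqref{Green}. On the positive axis, $\vt=\pi\one_{(0,1)}$ and $\partial_\eta\vt=-2/(s^2\om(s))$. Also $\Delta\Psi$ is bounded.

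A small semicircle around $k=1$ contributes nothing in the limit, since $g_n(1)=1$. The same holds at real zeros and poles, which lie in $(1,\infty)$, where $\Psi=0$. We obtain
\[
2\pi\sum_{z\in\C_+}\operatorname{ord}_z(g_n)(\chi\vt)(z)+2\int_\R\frac{\chi_1\log|g_n|}{s^2\om(s)}\,ds=o(1)-\pi\int_0^1\chi_1'\arg g_n\,ds .
\]
The right side tends to $0$ by Step 1. The left side is the sum of the nonnegative contributions of $F_n^1$ and $F_n^2$, minus that of $F_n$. This gives (1) along a subsequence of any subsequence, hence in general.
\end{proof}

\section{The mass inside the sublinear region}\label{5}

We prove \eqref{Q}, with $m^*=0$ if $\delta\le0$. In that case $Z=\emptyset$, only the upper bound is needed, and all references to $\N_r$ are to be dropped.

Choose any regular solutions $u_n$ with $u_n(0)\to u_0$ in $H^1$. The functions $r\mapsto\N_r(D[u_n(0)])$ are nondecreasing, integer-valued and uniformly bounded. So along a subsequence there are $\ell_0\ge0$ and $r_0\in(0,1)$ such that
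\be\label{l0}
\N_r(D[u_n(0)])=\ell_0\quad\text{for each }r\in(0,r_0)\text{ and all large }n .
\ee
By \eqref{count} and Hurwitz's theorem, we may shrink $r_0$ so that all zeros of $D[u_0]$ in $|k|\le r_0$ are imaginary.

Let $t_n\to+\infty$ be arbitrary. After thinning out and relabeling the $u_n$, we may assume that $\|u_n(t_n)-u(t_n)\|_{H^1}\to0$. Two cuts $x_n^-<x_n^+$ divide $u_n(t_n)$ into left, central and right pieces $v_n^1,v_n^2,v_n^3$. Let $A^l=\lim D[v_n^l]$. By Lemmas \ref{clean}(1) and \ref{add}(2),
\be\label{three}
D[u_0]=A^1A^2A^3,\qquad\ell_0=\sum_{l=1}^3\N_r(D[v_n^l]),
\ee
for $r<r_0$ outside a countable set and $n$ large.

Let $\sigma_n,Z_n,\ell_n$ refer to $v_n^2$. The points of $Z_n$ in $|z|<r$ approach $[-r,r]$, so each of them has $m(z)\to2\pi$. They come in pairs. Therefore
\be\label{disc}
\sum_{z\in Z_n,\,|z|<r}m(z)+4\pi\ell_n\ge4\pi\N_r(D[v_n^2])+o(1),
\ee
with equality if all imaginary zeros of $D[v_n^2]$ lie below $ir$.

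We shall use one more observation. At a cut of speed $c$, the limit determinant of the part to the right has no zeros in $\{c(k)<c\}$. Indeed, by Lemma \ref{clean}(2) and Hurwitz's theorem, such a zero would be a zero of $D[u_0\one_{(L,\infty)}]$ for every $L$, and these functions tend to $1$. In the same way, the limit determinant of the part to the left has no zeros in $\{c(k)>c\}$.

\begin{lem}\label{lower}
For every $\ve>0$, $\liminf_{t\to+\infty}\int_{|x|\le\ve t}u^2\ge m^*$.
\end{lem}

\begin{proof}
Let $t_n$ realize the lower limit. Take cuts of speeds $\pm\ve$ inside $[-\ve t_n,\ve t_n]$. By the observation, $A^1$ and $A^3$ do not vanish on $\{c(k)=0\}$. So $A^2$ has all the zeros of $D[u_0]$ on that set, with their multiplicities.

The set $\{c(k)<\ve\}$ contains a half-disc around $0$. Take $L$ so large that $\int_{|x|>L}u_0^2<2\pi$. Lemmas \ref{clean}(2) and \ref{add}(2), with \eqref{count}, give for suitable small $r$ and large $n$
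\[
\N_r(D[v_n^3])\le\N_r(D[u_n(0)\one_{(L,\infty)}])=0 .
\]
Likewise $\N_r(D[v_n^1])=0$. Hence $\N_r(D[v_n^2])=\ell_0$ by \eqref{three}. Now \eqref{mass}, \eqref{disc} and Hurwitz's theorem give $\liminf M(v_n^2)\ge m^*$.
\end{proof}

\begin{lem}\label{upper}
If $t_n\to+\infty$ and $0\le\lambda_n=o(t_n)$, then $\limsup_n\int_{|x|\le\lambda_n}u^2(t_n)\le m^*$.
\end{lem}

\begin{proof}
We may assume that the integrals converge. Take cuts of speed $0$ with $x_n^-<-\lambda_n$ and $x_n^+>\lambda_n$. By the observation, $A^2A^3$ has no zeros where $c(k)<0$, and $A^1A^2$ has none where $c(k)>0$. So the zeros of $A^2$ are among the zeros of $D[u_0]$ on $\{c(k)=0\}$. In particular the imaginary zeros of $D[v_n^2]$, which are bounded, tend to $0$.

Let $0<h<r/2$ and $K=[h,1/h]\times[0,h]$. Choose successively larger rectangles $K',K''$ inside $\{c(k)<0\}$. Apply Lemma \ref{add}(1) first to the splitting of $v_n^2+v_n^3$ at $x_n^+$, and then to the splitting of Lemma \ref{clean}(2) at $x_n^-$. With \eqref{mass}, this gives
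\[
\begin{aligned}
\limsup_n\LL_K(D[v_n^2])&\le C\limsup_n\LL_{K'}(D[v_n^2+v_n^3])\\
&\le C\limsup_n\LL_{K''}(D[u_n(0)\one_{(L,\infty)}])\le C\int_L^\infty u_0^2 .
\end{aligned}
\]
The constants do not depend on $L$, so $\LL_K(D[v_n^2])\to0$.

As $h$ is arbitrary, every vague limit of $\sigma_n$ is supported at $0$. It vanishes by Corollary \ref{atom}. By Corollary \ref{tight}, $\sigma_n(\R)\to0$.

It remains to bound the other terms of \eqref{mass}.
\begin{itemize}
\item The zeros in $|z|<r$, together with $4\pi\ell_n$, contribute at most $4\pi\ell_0+o(1)$, by \eqref{three} and the equality case of \eqref{disc}.
\item The zeros in $K\cup(-\bar K)$ contribute $o(1)$, since $m\le C_h\vt$ on $K$.
\item The zeros in $|z|>1/h$ contribute a quantity that tends to $0$ with $h$, uniformly in $n$, by Corollary \ref{tight}.
\item The remaining zeros lie in a compact subset of $\C_+$, and converge to zeros of $A^2$.
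\end{itemize}
Letting $n\to\infty$ and then $h\to0$ gives $\limsup M(v_n^2)\le m^*$.
\end{proof}

Lemmas \ref{lower} and \ref{upper} prove \eqref{Q} for $t\to+\infty$. For $t_n\to-\infty$ and $x_n/|t_n|\to c$, the right side of \eqref{phase} becomes $\eta|t_n|(c+c(k)+o(1))$. So Lemma \ref{clean} holds with $-c(k)$ in place of $c(k)$. The proofs are the same, except that Lemma \ref{upper} now uses $v_n^1+v_n^2$ and Lemma \ref{clean}(3) near the real axis. The value $m^*$ is unchanged.

Since $m^*$ is determined by $u$, the integer $\ell_0$ in \eqref{l0} does not depend on the approximating sequence.

\section{End of proof of Theorems \ref{TH1} and \ref{TH2}}\label{6}

By Section \ref{5} and Lemma \ref{H1}, \eqref{AS} holds if and only if $m^*=0$. This settles $\delta\le0$. Let $\delta=1$. Solutions of \eqref{Lax} satisfy
\begin{align}
(\phi_1\bar\phi_2)'&=(\ka-\bar\ka)\phi_1\bar\phi_2+v(|\phi_2|^2-|\phi_1|^2)-2|\phi_1|^2,\label{id1}\\
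\tfrac12(|\phi|^2)'&=\re\ka\,(|\phi_1|^2-|\phi_2|^2)-2\re(\phi_1\bar\phi_2).\label{id2}
\end{align}

\begin{lem}\label{Krein}
\begin{enumerate}
\item For $v\in C_c^\infty$, $\N_r(D[v])\ge1$ if and only if there is an eigenvalue $k\in\C_+$, $|k|<r$, whose eigenfunction satisfies \eqref{sign}.
\item Let $v_n\to v$ in $H^1$. If $v_n$ has an $L^2$ eigenfunction satisfying \eqref{sign}, with eigenvalue $k_n\to0$, then $0$ is a standing eigenvalue of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k\in\C_+\setminus i\R$ be an eigenvalue. Integrating the imaginary part of \eqref{id1}, and then \eqref{id2}, gives $\|\phi_1\|=\|\phi_2\|$. This holds for any $v\in H^1$.

At an imaginary eigenvalue, $S\psi_-=C\phi$ with $\phi=S\psi_+$ real. Differentiating \eqref{Lax} in $\ka$ gives $\partial_\ka D=2C\int\phi_1\phi_2$. Since $D=|\psi_-||\psi_+|\sin(\tilde\vp-\vp)$, \eqref{id2} yields
\[
|\psi_+|^2\,\partial_\ka(\vp-\tilde\vp)=-2\int\phi_1\phi_2=\ka\,(\|\phi_2\|^2-\|\phi_1\|^2).
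\]
If this is positive, the zero is simple and $j$ increases, so $q=0$. If it is negative, then $q=1$. If it vanishes, the zero is multiple and $q\ge1$.

(2) Normalize $\|\phi^n\|_{L^2}=1$. Then $\phi^n$ is bounded in $H^1$, and a weak limit $\phi$ solves \eqref{Lax} at $k=0$. Integrating \eqref{id1} for $\phi^n$ and for $\phi$ gives
\[
1\le2\|\phi_1^n\|^2\longrightarrow\int v(|\phi_2|^2-|\phi_1|^2)=2\|\phi_1\|^2 .
\]
So $\phi\ne0$, and \eqref{sign} follows by weak lower semicontinuity.
\end{proof}

For real $\ka$ and $\phi=\rho(\cos\alpha,\sin\alpha)$, the system \eqref{Lax} becomes
\be\label{Pr}
\alpha'=-v-2\cos^2\alpha-\ka\sin2\alpha,\qquad\rho'/\rho=\ka\cos2\alpha-\sin2\alpha .
\ee
Condition \eqref{sign} reads $J:=\int\rho^2\cos2\alpha\ge0$. For $\ka=0$ and $v\in H^1$ we have
\be\label{mean}
\frac1n\int_{n\le|x|\le2n}\cos^2\alpha\to0 .
\ee
Indeed, on distant intervals of any fixed length, $\alpha$ is uniformly close to a solution of $\alpha'=-2\cos^2\alpha$. Such solutions have $\int_\R\cos^2\alpha\le\pi/2$.

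\begin{proof}[Proof of Theorem \ref{TH2}]
(1) If $\ell_0\ge1$, then \eqref{l0} and Lemma \ref{Krein} show that $0$ is a standing eigenvalue.

Conversely, let $0$ be a standing eigenvalue. We may take the eigenfunction real. It suffices to approximate $u_0$ in $H^1$ by $C_c^\infty$ potentials having eigenvalues $i\ka_n\to0$ with $J>0$. We do so by prescribing $\alpha$ and $\ka$, and reading $v$ and $\rho$ from \eqref{Pr}.

If $J=0$, then $\cos2\alpha$ vanishes somewhere. Vary $\alpha$ by $\zeta\in C_c^\infty$, keeping $\rho$ fixed near $-\infty$. The first variation of $J$ is
\[
-\int\zeta(x)\Big(2\rho^2\sin2\alpha+4\cos2\alpha\int_x^\infty\rho^2\cos2\alpha\Big)dx .
\]
The bracket is nonzero where $\cos2\alpha=0$. After an arbitrarily small change of $u_0$, we may thus assume $J>0$.

By \eqref{mean}, there are points $\pm L_n^\pm$, with $L_n^\pm\in[n,2n]$, at which $n\rho^2+\cos^2\alpha\to0$. Choose $\ka_n$ with $\rho^2(\pm L_n^\pm)\ll\ka_n\ll1/n$. Keep $\alpha$ on $[-L_n^-,L_n^+]$. On the two adjacent unit intervals, use a fixed cutoff to join $\alpha$ to a constant. On the right take the nearest zero of $\cos\alpha$, and on the left the nearest solution of $\cot\alpha=-\ka_n$.

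With $\ka=\ka_n$, \eqref{Pr} defines compactly supported potentials $v_n$. On the middle interval, $v_n-u_0=O(\ka_n\sqrt n)$ in $H^1$. On the unit intervals, $\alpha$ is $H^2$-close to the chosen constants by \eqref{Pr}. So $v_n\to u_0$ in $H^1$. The new modulus is $(1+o(1))\rho$ on the middle interval. Outside it decays like $e^{-\ka_n|x|}$, and its squared $L^2$ norm there is $O(\rho^2(\pm L_n^\pm)/\ka_n)=o(1)$. So $J>0$ persists. Mollifying the angle makes $v_n$ smooth.

\medskip

(2) This follows from (1) and \eqref{Q}.

\medskip

(3) Let $v_n\to v$ in $H^1$ have standing eigenvalues $k_n$. These are bounded, since $4\im k_n\le M(v_n)$ by \eqref{Q}. Any limit point is a standing eigenvalue of $v$, by Lemma \ref{Jost} or Lemma \ref{Krein}(2). This proves openness.

For density, let $v\in C_c^\infty(-\infty,x_1)$ and $w\in C_c^\infty(x_1,\infty)$. Compactly supported potentials have no $L^2$ eigenfunction at $k=0$. By \eqref{D},
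\[
D[v+sw]=D[v]+s\,\om\,b_-(x_1)\,\tilde w(k)+O(s^2),\qquad\tilde w(k)=\int e^{2ik(y-x_1)}w(y)\,dy .
\]
Let $z$ be a zero of $D[v]$ of order $p$ with $c(z)=0$. There $\om b_-(x_1)\ne0$, since $\psi_-\ne0$. If $\tilde w(z)\ne0$, the nearby zeros satisfy $(k-z)^p=sC_z\tilde w(z)(1+o(1))$, with $C_z\ne0$. They leave the ray through $z$ if $C_z\tilde w(z)/z^p\notin\R$. This holds for all such $z$ when $w$ avoids finitely many proper subspaces.

No zero on these rays comes from infinity, by \eqref{mass}. None comes from the origin either. Indeed, such zeros occur in pairs, while the entire function $ke^{-iN/k}D$ depends continuously on $s$ and has at most a simple zero at $0$. Hence $v+sw$ has no standing eigenvalue for small $s\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Suppose that $M(u_0)\le4\pi$ and that \eqref{AS} fails. By Remark \ref{gap}, $M(u_0)=m^*=4\pi$ and $\ell_0=1$. So \eqref{Pr} has a solution with $v=u_0$, $\ka=0$, $\rho\in L^2$ and $J\ge0$. Define
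\[
I(x)=\int_{-\infty}^x\rho^2\cos2\alpha-\frac J2,\qquad T=\frac{2I}{\rho^2},\qquad\Theta=\arctan T .
\]
From \eqref{Pr} one computes $\Theta'=\cos2\alpha+\cos2(\alpha-\Theta)$, and then
\be\label{square}
u_0^2=(u_0+2\Theta')^2+4\big(\Theta+\cos\Theta\,\sin(2\alpha-\Theta)\big)' .
\ee
(The map $u_0\mapsto u_0+2\Theta'$ is a Darboux transformation.) The last bracket is bounded, so $\Theta'\in L^2$. By \eqref{mean}, there are sequences tending to $+\infty$ and to $-\infty$ along which $\Theta'\to0$ and $\cos\alpha\to0$. Along them $\cos\Theta\to0$.

For large $x$, \eqref{id1} gives $2\int_x^\infty\phi_1^2\le\frac12\rho^2(x)+\int_x^\infty\rho^2$. Hence $I=\frac J2+\int_x^\infty(\rho^2-2\phi_1^2)\ge-\frac12\rho^2$, that is, $T\ge-1$. Similarly $T\le1$ near $-\infty$. So $\Theta\to\pm\pi/2$ along the two sequences, and \eqref{square} gives
\[
M(u_0)=4\pi+\|u_0+2\Theta'\|_{L^2}^2 .
\]
Therefore $u_0=-2\Theta'$. For $\tilde\alpha=\alpha-\Theta$ we now get
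\[
\tilde\alpha'=-2\sin^2\tilde\alpha,\qquad T'=2\cos2\tilde\alpha-2T\sin2\tilde\alpha .
\]
Write $X=2(x-x_0)$, for a suitable $x_0$. Either $\sin\tilde\alpha\equiv0$, and then $T=X$. Or $\cot\tilde\alpha=X$, and then $(1+X^2)T=X^3/3-X+C$. Undoing the scaling gives \eqref{rational}.

Conversely, take either function $T$, with $\Theta=\arctan T$ and $u_0=-2\Theta'$. Set $\alpha=\Theta$ and $\rho^2=\cos^2\Theta$ in the first case. Set $\alpha=\Theta+\operatorname{arccot}X$ and $\rho^2=\cos^2\Theta/(1+X^2)$ in the second. These solve \eqref{Pr} with $\ka=0$ and $\rho\in L^2$, and $J=\int(T\rho^2/2)'=0$. So $0$ is a standing eigenvalue, and \eqref{AS} fails by Theorem \ref{TH2}. Finally, $M(u_0)=4\pi$ by \eqref{square}.
\end{proof}

\end{document}
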